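\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\del}{\partial}
\newcommand{\Jinf}{\mathcal{J}_\infty}
\newcommand{\Vect}{\operatorname{Vect}_\infty}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\mult}{\mathrm{m}}
\newcommand{\dg}[1]{\{\!\!\{#1\}\!\!\}}
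\newcommand{\PA}{\mathtt{PA}}
\newcommand{\PVA}{\mathtt{PVA}}
\newcommand{\DPA}{\mathtt{DPA}}
\newcommand{\DPVA}{\mathtt{DPVA}}
\newcommand{\HoP}{\mathtt{H}_0\mathtt{P}}
\newcommand{\Jf}{\mathtt{J}}
\newcommand{\Rf}{\mathtt{R}}
\newcommand{\Mout}{M^{\mathrm{out}}}
\newcommand{\Minn}{M^{\mathrm{in}}}
\newcommand{\un}{\underline{n}}
\newcommand{\bmu}{\boldsymbol{\mu}}

\title{Jet coactions and the reduction cube for double Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bozec, Fairon and Moreau proved that the jet construction for double Poisson algebras is compatible with representation algebras and with Poisson reduction. Their result takes the form of a commutative cube, and we give a short proof of it. The hardest step is that the arc group invariants in the jet algebra of a Poisson algebra form a Poisson vertex subalgebra. This holds because they are the equaliser of two morphisms of Poisson vertex algebras. The other brackets in the cube come from the universal property of jets. The same method gives the Hamiltonian version.
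\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a simpler proof of the main result of \cite{BFM}, which compares the reduction of (double) Poisson algebras with the reduction of their jet algebras. The base field $\kk$ is algebraically closed of characteristic $0$.

\subsection{}
A double Poisson bracket on an associative algebra $\bA$, in the sense of Van den Bergh \cite{VdB}, induces a Poisson bracket on each representation algebra $\bA_N$. De Sole, Kac and Valeri \cite{DSKV} developed the parallel theory of double Poisson vertex algebras. In the commutative setting, Arakawa \cite{A12} showed that the jet algebra $\Jinf A$ of a Poisson algebra is a Poisson vertex algebra. The first theorem of Bozec, Fairon and Moreau connects these constructions.

\begin{theorem}[{\cite[Theorem 1.1]{BFM}}; see Section \ref{S:jets}]\label{T:intro1}
The jet algebra of a double Poisson algebra $\bA$ is a double Poisson vertex algebra, and $(\Jinf\bA)_N\simeq\Jinf(\bA_N)$ as Poisson vertex algebras, naturally in $\bA$.
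\end{theorem}

\subsection{}
If a group $G$ acts on $A$ by Poisson automorphisms, the arc group $\Jinf G$ acts on $\Jinf A$. Its elements need not preserve the $\lambda$-bracket, or even the differential. The following statement is the main obstacle on the way to the cube.

\begin{theorem}[{\cite[Theorem 1.2]{BFM}}; see Theorem \ref{T:inv}]\label{T:intro2}
Let an affine algebraic group $G$ act on a Poisson algebra $A$ by Poisson automorphisms. Then $(\Jinf A)^{\Jinf G}$ is a Poisson vertex subalgebra of $\Jinf A$, and the canonical map $j_A\colon\Jinf(A^G)\to(\Jinf A)^{\Jinf G}$ is a morphism of Poisson vertex algebras.
\end{theorem}

The proof in \cite[Section 5]{BFM} passes to the Lie algebra $\g[\![t]\!]$, establishes a commutator formula by a long induction on differential monomials, and then treats the component group of $G$. We use the coaction instead of the individual elements of the arc group. The coaction $A\to\kk[G]\otimes A$ is a Poisson morphism when $\kk[G]$ has the zero bracket, and so is $a\mapsto1\otimes a$. Their jets are therefore morphisms of Poisson vertex algebras, and the invariants are the elements on which the two jets agree. No computation is needed.

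\subsection{}
Write $H_0(\bA)=\bA/[\bA,\bA]$, and let $\Vect\bA\subset\Jinf\bA$ be the span of the elements $\del^ra$ with $a\in\bA$. The main result of \cite{BFM} is the following.

\begin{theorem}[{\cite[Theorem 1.3]{BFM}}; see Theorem \ref{T:cube}]\label{T:intro3}
Let $N\geq1$ and $G=\Gl_N$. The cube in Figure \ref{F:cube}, where $\bA$ runs over double Poisson algebras of finite type, is commutative.
\end{theorem}

\begin{figure}[ht]
\[
\begin{tikzcd}[row sep=1.5em,column sep=1.8em]
 & \Jinf\bA \ar[rr,"(-)_N"] \ar[ddd,dashed,"\sharp_{\mathtt V}"'] & & (\Jinf\bA)_N \ar[dd,"\Rf_\infty"] \\
\bA \ar[ur,"\Jf"] \ar[rr,crossing over,"(-)_N" near end] \ar[ddd,"\sharp"'] & & \bA_N \ar[ur,"\Jf"] \ar[ddd,"\Rf" near start] & \\
 & & & ((\Jinf\bA)_N)^{\Jinf G} \\
 & H_0(\Vect\bA) \ar[rr,dashed,"\tr_N" near start] & & \Jinf(\bA_N^G) \ar[u,"j"'] \\
H_0(\bA) \ar[ur,dashed,"\Vect"] \ar[rr,"\tr_N"'] & & \bA_N^G \ar[ur,"\Jf"'] &
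\end{tikzcd}
\]
\caption{The Poisson reduction cube.}\label{F:cube}
\end{figure}

Two more elementary lemmas complete the proof. The first extends derivations to jets; used twice, it constructs the double $\lambda$-bracket without any check of relations. The second lets a bracket descend to a quotient; it replaces the axiom-by-axiom verifications of \cite[\S6.4]{BFM}. The semisimple and Hamiltonian versions of the cube follow in the same way (Section \ref{S:Ham}).

One point in the statement needs care. In \cite[\S6.5]{BFM}, the node $\Jinf(\bA_N^G)$ is identified with the subalgebra of $(\Jinf\bA)_N$ generated by the traces of elements of $\Vect\bA$. That subalgebra is the image of $j$, and $j$ can have a kernel (Appendix \ref{App}). We keep the node as drawn, and also prove the corresponding statement for the trace algebra.

\subsection{}
Our external inputs are the results of \cite{A12,CB,DSKV,VdB} stated in Section \ref{S:prel}, and the standard facts on moment maps stated in Section \ref{S:Ham}. They are inputs of \cite{BFM} as well, and no result proved in \cite{BFM} is used. We do follow that paper for the definitions and for the adjunction in Proposition \ref{P:rep}.

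The equaliser argument is the usual reason why the coinvariants of a comodule algebra form a subalgebra. Encoding a Poisson action by a Poisson map $G\times Y\to Y$ is standard in the theory of Poisson groups \cite{STS}. What we contribute is the application of this argument after taking jets. Dhillon and Losev \cite{DL} discuss the related notion of an arc group action on a vertex algebra over a ring, and its invariants. Li \cite{Li} extends Theorem \ref{T:intro1} to several derivations and shifts. The description of the right Leibniz rule through an involution, used below, also appears in \cite[\S2.2]{Li}.

\subsection{Organization of the article}
Section \ref{S:prel} collects definitions and quoted results. Theorems \ref{T:intro1}, \ref{T:intro2} and \ref{T:intro3} are proved in Sections \ref{S:jets}, \ref{S:inv} and \ref{S:cube}, respectively. Section \ref{S:Ham} treats Hamiltonian reduction. Appendix \ref{App} contains an example in which $j$ is not injective.

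\section{Preliminary notions}\label{S:prel}

Algebras are unital. The letters $\bA,\bV$ denote associative algebras, and $A,V$ denote commutative ones.

\subsection{Jet algebras}
The \emph{jet algebra} $\Jinf\bA$ is the differential algebra characterised by
\[
\Hom_{\mathtt{DiffAlg}}(\Jinf\bA,\bV)=\Hom_{\mathtt{Alg}}(\bA,\bV).
\]
It is generated by the elements $\del^ra$ with $a\in\bA$ and $r\geq0$. The identity of $\bA$ extends to a retraction $\Jinf\bA\to\bA$, so $\bA\subset\Jinf\bA$ and $H_0(\bA)\subset H_0(\Jinf\bA)$. The commutative jet algebra $\Jinf A$ is defined by the same property among commutative algebras. We write $\phi_\infty$ for the jet of a morphism $\phi$.

A \emph{differential bimodule} over $\bV$ is a bimodule $M$ with a linear operator $\del_M$ such that
$\del_M(umv)=(\del u)mv+u(\del_Mm)v+um(\del v)$.
A \emph{$\del$-derivation} is a derivation $D\colon\bV\to M$ with $D\del=\del_MD$.

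\begin{lemma}\label{L:prolong}
Let $M$ be a differential bimodule over $\Jinf\bA$. Every derivation $d\colon\bA\to M$ extends uniquely to a $\del$-derivation $\Jinf\bA\to M$. The same holds for commutative algebras and differential modules.
\end{lemma}

\begin{proof}
Make $\Jinf\bA\oplus M$ a differential algebra with $M^2=0$. The algebra morphism $a\mapsto(a,d(a))$ extends uniquely to a morphism of differential algebras on $\Jinf\bA$. Its first component is the identity, so its second component is the required $\del$-derivation.
\end{proof}

We always give $\bV[\lambda]$ the differential $\lambda+\del$. If $d$ is a derivation of $\bA$, we write $d_\lambda\colon\Jinf\bA\to(\Jinf\bA)[\lambda]$ for its extension. Thus $d_\lambda(\del^sb)=(\lambda+\del)^sd(b)$ for $b\in\bA$.

\subsection{Commutative reminder}
A \emph{Lie vertex algebra} is a $\kk[\del]$-module $L$ with a bilinear map $[-_\lambda-]\colon L\times L\to L[\lambda]$ satisfying sesquilinearity, skewsymmetry and the Jacobi identity:
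\begin{gather*}
[\del u_\lambda v]=-\lambda[u_\lambda v],\qquad [u_\lambda\del v]=(\lambda+\del)[u_\lambda v],\qquad [u_\lambda v]=-[v_{-\lambda-\del}u],\\
[u_\lambda[v_\mu w]]-[v_\mu[u_\lambda w]]=[[u_\lambda v]_{\lambda+\mu}w].
\end{gather*}
A \emph{Poisson vertex algebra} is a commutative differential algebra with such a bracket $\{-_\lambda-\}$, for which each $\{u_\lambda-\}$ is a derivation. It then satisfies the right Leibniz rule
\[
\{uv_\lambda w\}=\{u_{\lambda+\del}w\}_\to v+\{v_{\lambda+\del}w\}_\to u,
\]
where $\del$ acts on the factor after the arrow.

By sesquilinearity and the Leibniz rules, a bracket is determined by its values on differential generators. Likewise, a morphism of differential algebras preserves the brackets as soon as it does so on such generators. We use this freely, for double brackets too.

If $A$ is a Poisson algebra, then $\Jinf A$ has a unique Poisson vertex structure with $\{a_\lambda b\}=\{a,b\}$ for $a,b\in A$ \cite[Proposition 2.3.1]{A12}. Explicitly,
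\begin{equation}\label{E:arakawa}
\{\del^ra_\lambda\del^sb\}=(-\lambda)^r(\lambda+\del)^s\{a,b\}.
\end{equation}
Checking on generators, the jet of a Poisson morphism is a Poisson vertex morphism. This gives a functor $\Jf\colon\PA\to\PVA$.

\subsection{Non-commutative reminder}
On $\bV\otimes\bV$ we have the flip $\sigma$, and the outer and inner bimodule structures
\[
u(p'\otimes p'')v=up'\otimes p''v,\qquad u*(p'\otimes p'')*v=p'v\otimes up''.
\]
Let $\bV$ be a differential algebra and $M=(\bV\otimes\bV)[\lambda]$. Write $\Mout$ for $M$ with the outer structure and the differential $\lambda+\del$. The involution
\[
\tau(p\lambda^n)=(-\lambda-\del)^np^\sigma\qquad(p\in\bV\otimes\bV)
\]
exchanges the operators $\lambda+\del$ and $-\lambda$. Transporting $\Mout$ by $\tau$ gives a second differential bimodule $\Minn$, with differential $-\lambda$ and action
\begin{equation}\label{E:bullet}
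u\bullet p\lambda^n\bullet v:=\tau\big(u\,\tau(p\lambda^n)\,v\big)=(\lambda+\del_u+\del_v)^n\,(u*p*v).
\end{equation}
Here $\del_u,\del_v,\del_p$ differentiate only the indicated factor. The second equality holds because the two substitutions turn $\lambda$ into $(\lambda+\del_u+\del_p+\del_v)-\del_p$.

In these terms, a \emph{double $\lambda$-bracket} \cite{DSKV} is a bilinear map $\dg{-_\lambda-}\colon\bV\times\bV\to M$ which is a $\del$-derivation into $\Minn$ in its first argument, and into $\Mout$ in its second. It makes $\bV$ a \emph{double Poisson vertex algebra} if it is skewsymmetric, meaning $\dg{u_\lambda v}=-\tau\dg{v_\lambda u}$, and if
\begin{equation}\label{E:jac}
\dg{u_\lambda\dg{v_\mu w}}_L-\dg{v_\mu\dg{u_\lambda w}}_R-\dg{\dg{u_\lambda v}_{\lambda+\mu}w}_L=0.
\end{equation}
The subscripts $L$ and $R$ mean that the outer bracket acts on the left or right tensor factor. The last term is defined as follows: $\dg{p'\otimes p''{}_\lambda w}_L$ is $\dg{p'_{\lambda+\del}w}$ with $p''$ inserted between its two factors, and $\del$ acting on $p''$. Deleting $\lambda,\mu,\del$ from these axioms gives the definition of a \emph{double Poisson algebra} \cite{VdB}. The two categories are denoted $\DPVA$ and $\DPA$.

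The \emph{representation algebra} $\bA_N$ is the commutative algebra such that $\Hom(\bA_N,A)=\Hom(\bA,\Mat_N(A))$. It is generated by the entries $a_{ij}$, and $\Gl_N$ acts on it by conjugation. A derivation $d$ of $\bA$ induces the derivation $a_{ij}\mapsto d(a)_{ij}$ of $\bA_N$. We put $(p'\otimes p'')_{kj;il}=p'_{kj}p''_{il}$ and $\tr a=\sum_ia_{ii}$. We write $\mult$ for the multiplication and $a_\sharp$ for the class of $a$ in $H_0(\bA)$.

An \emph{$H_0$-Poisson structure} \cite{CB} is a Lie bracket on $H_0(\bA)$ such that each $[a_\sharp,-]$ is induced by some derivation $d^a$ of $\bA$. We quote the following facts.

\begin{itemize}
\item[(F1)] If $\bA$ is double Poisson, then $\{a_{ij},b_{kl}\}=\dg{a,b}_{kj;il}$ defines a $\Gl_N$-invariant Poisson bracket on $\bA_N$, and $[a_\sharp,b_\sharp]=(\mult\dg{a,b})_\sharp$ defines an $H_0$-Poisson structure \cite{VdB}.
\item[(F2)] If $\bA$ is of finite type, then $\bA_N^{\Gl_N}$ is generated by traces. An $H_0$-Poisson structure induces a unique Poisson bracket on it with $\{\tr a,\tr b\}=\tr[a_\sharp,b_\sharp]$ \cite[Remark 2.3 and Theorem 4.5]{CB}.
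\item[(F3)] If $\bV$ is a double Poisson vertex algebra, then $\{u_{ij}{}_\lambda v_{kl}\}=\dg{u_\lambda v}_{kj;il}$ makes $\bV_N$ a Poisson vertex algebra \cite[\S3.7]{DSKV}.
\item[(F4)] For a skewsymmetric double $\lambda$-bracket, the left side of \eqref{E:jac} is sesquilinear and satisfies a Leibniz rule in each argument \cite[Lemma 3.4]{DSKV}. So it is enough to check \eqref{E:jac} on differential generators.
\end{itemize}

\section{Jets of double Poisson algebras}\label{S:jets}

\begin{proposition}\label{P:double}
If $\bA$ is a double Poisson algebra, then $\bV=\Jinf\bA$ has a unique double Poisson vertex structure with $\dg{a_\lambda b}=\dg{a,b}$ for $a,b\in\bA$. This defines a functor $\Jf\colon\DPA\to\DPVA$.
\end{proposition}

\begin{proof}
The multiplications of $\Minn$ commute with those of $\Mout$, by \eqref{E:bullet}. The operator $-\lambda$ commutes with the outer multiplications and with $\lambda+\del$. Conjugating by $\tau$, the multiplications of $\Minn$ also commute with $\lambda+\del$. Hence all structure operators of $\Minn$ are endomorphisms of $\Mout$. By composition, they make the space $\mathcal D$ of $\del$-derivations $\bV\to\Mout$ into a differential bimodule.

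For $a\in\bA$, let $D_a\in\mathcal D$ be the extension of $\dg{a,-}$ given by Lemma \ref{L:prolong}. The elements $D_{ab}$ and $D_a\bullet b+a\bullet D_b$ of $\mathcal D$ agree on $\bA$, because $\bullet$ reduces to $*$ on polynomials constant in $\lambda$. So they are equal, and $a\mapsto D_a$ is a derivation $\bA\to\mathcal D$. Applying Lemma \ref{L:prolong} again, we extend it to a $\del$-derivation $u\mapsto D_u$ on $\bV$. Then $\dg{u_\lambda v}:=D_u(v)$ is a double $\lambda$-bracket.

Since $\tau$ exchanges $\Minn$ and $\Mout$, the map $(u,v)\mapsto-\tau\dg{v_\lambda u}$ is also a double $\lambda$-bracket. It agrees with the first one on $\bA$, hence everywhere, which is skewsymmetry. On elements of $\bA$, \eqref{E:jac} is the Jacobi identity of $\bA$, so it holds on $\bV$ by (F4). Uniqueness and functoriality are checked on the generators $a\in\bA$.
\end{proof}

\begin{proposition}\label{P:rep}
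The rule $(\del^ra)_{ij}\mapsto\del^r(a_{ij})$ gives an isomorphism of differential algebras $(\Jinf\bA)_N\simeq\Jinf(\bA_N)$, natural in $\bA$. If $\bA$ is double Poisson, it preserves the $\lambda$-brackets.
\end{proposition}

\begin{proof}
Both sides represent the functor $V\mapsto\Hom_{\mathtt{Alg}}(\bA,\Mat_N(V))$ on commutative differential algebras. On the generators $a_{ij},b_{kl}$, both brackets take the value $\dg{a,b}_{kj;il}$.
\end{proof}

From now on we identify these two algebras.

\begin{remark}
Theorem 1.1 of \cite{BFM} contains a second square, which is not part of the cube. Let $\bV$ be a double Poisson vertex algebra and $\overline{\bV}=\bV/\langle\del\bV\rangle$. Set $\lambda=0$ in $\dg{u_\lambda v}$ and project to $\overline{\bV}^{\otimes2}$. The result is a derivation in each argument and kills $\del\bV$, so it descends to $\overline{\bV}$. There the axioms become those of a double Poisson bracket. The algebras $\overline{\bV}_N$ and $\bV_N/\langle\del\bV_N\rangle$ are both the quotient of $\bV_N$ by the elements $(\del u)_{ij}$, and their Poisson brackets agree on generators by (F1) and (F3).
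\end{remark}

\section{Invariants of jet algebras}\label{S:inv}

Let an affine algebraic group $G$ act on $A$, with coaction $\rho\colon A\to\kk[G]\otimes A$, and put $\iota(a)=1\otimes a$. Being a left adjoint, $\Jinf$ preserves tensor products of commutative algebras. So we obtain maps
\[
\rho_\infty,\ \iota_\infty\colon\ \Jinf A\longrightarrow\Jinf(\kk[G]\otimes A)=\Jinf\kk[G]\otimes\Jinf A .
\]
The first is the coaction of the arc group $\Jinf G$, and by definition
\[
(\Jinf A)^{\Jinf G}=\{F\in\Jinf A\mid\rho_\infty(F)=\iota_\infty(F)\}.
\]
This differential subalgebra contains $A^G$. The jet of the inclusion $A^G\subset A$ therefore gives a map $j_A\colon\Jinf(A^G)\to(\Jinf A)^{\Jinf G}$.

The map $j_A$ is natural in $A$. Indeed, an equivariant morphism $\phi\colon A\to A'$ satisfies $\rho'_\infty\phi_\infty=(\id\otimes\phi_\infty)\rho_\infty$, so $\phi_\infty$ preserves invariants. The maps $\phi_\infty\circ j_A$ and $j_{A'}\circ(\phi|_{A^G})_\infty$ are equal because they agree on $A^G$.

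\begin{theorem}\label{T:inv}
If $A$ is a Poisson algebra and $G$ acts by Poisson automorphisms, then $(\Jinf A)^{\Jinf G}$ is a Poisson vertex subalgebra of $\Jinf A$, and $j_A$ is a morphism of Poisson vertex algebras.
\end{theorem}

\begin{proof}
Give $\kk[G]\otimes A$ the Poisson bracket $\{f\otimes a,f'\otimes b\}=ff'\otimes\{a,b\}$. Then $\iota$ is a Poisson morphism. So is $\rho$: by hypothesis, $\rho\{a,b\}-\{\rho(a),\rho(b)\}$ is killed by $\ev_g\otimes\id$ for every $g\in G$, and it is therefore zero since $\kk[G]$ is reduced.

Hence $\rho_\infty=\Jf(\rho)$ and $\iota_\infty=\Jf(\iota)$ are morphisms of Poisson vertex algebras. For invariant $F$ and $F'$ we get
\[
\rho_\infty\{F_\lambda F'\}=\{\rho_\infty(F)_\lambda\,\rho_\infty(F')\}=\{\iota_\infty(F)_\lambda\,\iota_\infty(F')\}=\iota_\infty\{F_\lambda F'\},
\]
so the coefficients of $\{F_\lambda F'\}$ are invariant. Finally, $j_A$ preserves brackets because it is the jet of the Poisson morphism $A^G\subset A$.
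\end{proof}

\begin{remark}
The action of a single arc $g$ is $(\ev_g\otimes\id)\circ\rho_\infty$. It can fail to be a Poisson vertex morphism because $\ev_g$ need not commute with $\del$, and the proof avoids this evaluation. It uses only that $\rho$ and $\iota$ are Poisson for some bracket on $\kk[G]\otimes A$. The theorem thus also holds for Poisson actions of affine Poisson groups.
\end{remark}

\section{Poisson (vertex) reduction}\label{S:cube}

In this section $G=\Gl_N$, and $\bA$ is of finite type.

\subsection{\texorpdfstring{$H_0$}{H0}-Poisson vertex structures}
Let $H_0(\Vect\bA)$ be the image of $\Vect\bA$ in $H_0(\Jinf\bA)$. Following \cite{BFM}, an \emph{$H_0$-Poisson vertex structure} on the pair $\Vect\bA\subset\Jinf\bA$ is a Lie vertex bracket on $H_0(\Vect\bA)$ such that each $[u_\sharp{}_\lambda-]$ is induced by a $\del$-derivation $\Jinf\bA\to(\Jinf\bA)[\lambda]$. Let $T_N(\bA)\subset(\Jinf\bA)_N$ be the subalgebra generated by the traces of elements of $\Vect\bA$. By (F2), it is the image of $j=j_{\bA_N}$.

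\begin{lemma}\label{L:descent}
Let $L$ be a Lie vertex algebra generated as a $\kk[\del]$-module by a subset $S$, and let $q$ be a surjective morphism of $\kk[\del]$-modules defined on $L$. Suppose that $q[s_\lambda u]=0$ for all $s\in S$ and $u\in\ker q$. Then the bracket descends to $q(L)$.

The same holds if $L$ is a Poisson vertex algebra generated by $S$ as a differential algebra, and $q$ is a morphism of differential algebras.
\end{lemma}

\begin{proof}
Let $K=\ker q$. The elements $s\in L$ with $[s_\lambda K]\subset K[\lambda]$ form a subspace containing $S$. It is stable under $\del$ by sesquilinearity. In the second case it is also a subalgebra, by the right Leibniz rule. So it is all of $L$. Skewsymmetry then gives $[K_\lambda L]\subset K[\lambda]$.
\end{proof}

\begin{proposition}\label{P:H0}
Let $\bA$ carry an $H_0$-Poisson structure.
\begin{enumerate}
\item The pair $\Vect\bA\subset\Jinf\bA$ has a unique $H_0$-Poisson vertex structure such that, for $a,b\in\bA$,
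\begin{equation}\label{E:cur}
[(\del^ra)_\sharp{}_\lambda(\del^sb)_\sharp]=(-\lambda)^r(\lambda+\del)^s[a_\sharp,b_\sharp].
\end{equation}
\item The algebra $T_N(\bA)$ has a unique Poisson vertex structure such that $\{\tr u_\lambda\tr v\}=\tr[u_\sharp{}_\lambda v_\sharp]$ for $u,v\in\Vect\bA$. For this structure, $j\colon\Jinf(\bA_N^G)\to T_N(\bA)$ is a morphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness is clear in both cases.

(1) Let $L=\kk[\del]\otimes H_0(\bA)$ be the current Lie vertex algebra of the Lie algebra $H_0(\bA)$ \cite{Kac}. Its bracket is given by the right side of \eqref{E:cur}. Let $q\colon L\to H_0(\Vect\bA)$ be the surjection $\del^r\otimes a_\sharp\mapsto(\del^ra)_\sharp$.

The derivation $d^a_\lambda$ preserves the span of commutators, so it acts on $H_0(\Jinf\bA)$. We have $q[a_\sharp{}_\lambda u]=d^a_\lambda q(u)$, since both sides equal $(\lambda+\del)^s[a_\sharp,b_\sharp]$ for $u=\del^s\otimes b_\sharp$. By Lemma \ref{L:descent}, the bracket descends. The operator $[(\del^ra)_\sharp{}_\lambda-]$ is induced by the $\del$-derivation $(-\lambda)^rd^a_\lambda$.

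(2) Let $\delta^a$ be the derivation of $\bA_N$ induced by $d^a$. The maps $j\circ\{\tr a_\lambda-\}$ and $\delta^a_\lambda\circ j$ are $\del$-derivations $\Jinf(\bA_N^G)\to\Jinf(\bA_N)[\lambda]$. Both send the generator $\tr b$ to $\tr[a_\sharp,b_\sharp]$, so they are equal. By Lemma \ref{L:descent}, the bracket of $\Jinf(\bA_N^G)$ descends to $T_N(\bA)$. Comparing \eqref{E:arakawa} with \eqref{E:cur} gives the stated formula.
\end{proof}

\subsection{The categories and functors}\label{ss:cats}
The front face of Figure \ref{F:cube} involves four categories.
\begin{itemize}
\item $\DPA$, restricted to algebras of finite type.
\item $\HoP$ consists of algebras of finite type with an $H_0$-Poisson structure. Its morphisms are the algebra morphisms which induce Lie morphisms on $H_0$.
\item $\PA^G$ consists of Poisson algebras on which $G$ acts by Poisson automorphisms. Its morphisms are the equivariant Poisson morphisms.
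\item $\PA_{G;0}$ consists of pairs $(A,A^G)$, where $A$ is a commutative $G$-algebra and $A^G$ has a Poisson bracket. Its morphisms are the equivariant algebra morphisms which are Poisson on invariants.
\end{itemize}
The front functors $(-)_N$, $\sharp$ and $\tr_N$ are given by (F1) and (F2), and $\Rf(A)=(A,A^G)$.

The back categories $\Jinf\DPA$, $\mathtt V_\infty\HoP$, $\Jinf\PA^G$ and $\Jinf\PA_{G;0}$ are the images of these four under the jet construction. Their objects are, respectively,
\[
\Jinf\bA,\qquad \Vect\bA\subset\Jinf\bA,\qquad \Jinf A\ \text{with its $\Jinf G$-action},\qquad (\Jinf A,\Jinf(A^G)),
\]
with the brackets of Proposition \ref{P:double}, Proposition \ref{P:H0} and \eqref{E:arakawa}. Their morphisms are the jets of morphisms of the front categories.

On the back face, $(-)_N$ is given by (F3), and $\Rf_\infty\colon\Jinf\PA^G\to\PVA$ takes $\Jinf G$-invariants. The functor $\sharp_{\mathtt V}$ equips $\Vect\bA\subset\Jinf\bA$ with the bracket
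\begin{equation}\label{E:sharpV}
[u_\sharp{}_\lambda v_\sharp]=(\mult\dg{u_\lambda v})_\sharp .
\end{equation}
The functor $\tr_N$ sends this pair to $((\Jinf\bA)_N,\Jinf(\bA_N^G))$, with the bracket determined by
\begin{equation}\label{E:trV}
\{\tr a_\lambda\tr b\}=\tr[a_\sharp{}_\lambda b_\sharp],\qquad a,b\in\bA.
\end{equation}
Every functor sends a morphism to the map that it induces on entries, on derivatives, on classes modulo commutators or on invariants.

\subsection{Main result}

\begin{theorem}\label{T:cube}
The functors of \S\ref{ss:cats} are well defined, and the cube in Figure \ref{F:cube} is commutative. More precisely:
\begin{enumerate}
\item The top, front, left and bottom faces commute.
\item The right and back faces commute through the arrow $j$. That is, their two routes end at $\Jinf(A^G)$ and $(\Jinf A)^{\Jinf G}$, for $A\in\PA^G$ and $A=\bA_N$ respectively, and $j_A$ is a natural morphism of Poisson vertex algebras from the first to the second.
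\item For $\bA\in\DPA$, this morphism factors into natural Poisson vertex morphisms
\[
\Jinf(\bA_N^G)\twoheadrightarrow T_N(\bA)\hookrightarrow((\Jinf\bA)_N)^{\Jinf G}.
\]
\end{enumerate}
\end{theorem}

In \cite[\S6.2]{BFM}, the arrow $j$ is written as a further functor, which replaces the source of $j_A$ by its target. In that language, (2) gives the equality of the two composites around each of these faces.

\begin{proof}
Each bracket is given on generators by a formula that morphisms preserve, so the induced maps are morphisms. The two routes around a face induce the same map, by the description at the end of \S\ref{ss:cats}. It remains to compare the brackets on objects.

\emph{Top face.} This is Proposition \ref{P:rep}.

\emph{Front face.} The bracket restricted from $\bA_N$ satisfies
\[
\{\tr a,\tr b\}=\sum_{i,k}\dg{a,b}_{ki;ik}=\tr(\mult\dg{a,b})=\tr[a_\sharp,b_\sharp],
\]
so it is the bracket of (F2).

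\emph{Left face.} Since $\mult$ commutes with $\del$, sesquilinearity gives
\begin{equation}\label{E:left}
\mult\dg{\del^ra_\lambda\del^sb}=(-\lambda)^r(\lambda+\del)^s\,\mult\dg{a,b}.
\end{equation}
Thus \eqref{E:sharpV} is the bracket \eqref{E:cur} attached to $\sharp(\bA)$. This shows both that $\sharp_{\mathtt V}$ is well defined and that the face commutes.

\emph{Bottom face.} By \eqref{E:cur}, the right side of \eqref{E:trV} is $\tr[a_\sharp,b_\sharp]$. So the bracket \eqref{E:arakawa} on $\Jinf(\bA_N^G)$ satisfies \eqref{E:trV}. It is the only one that does, because the traces are differential generators.

\emph{Right face.} This is Theorem \ref{T:inv}, together with the naturality of $j_A$.

\emph{Back face.} The left, bottom and front faces give
\[
\tr_N\sharp_{\mathtt V}(\Jinf\bA)=\tr_N\Vect(\sharp\bA)=\Jf\tr_N(\sharp\bA)=\Jf\,\Rf(\bA_N).
\]
The top face gives $\Rf_\infty((\Jinf\bA)_N)=\Rf_\infty\Jf(\bA_N)$. So the back face is the right face evaluated at $A=\bA_N$.

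Finally, the surjection in (3) is a morphism by Proposition \ref{P:H0}(2), and the composite is a morphism by (2). Hence so is the inclusion.
\end{proof}

\section{Hamiltonian reduction}\label{S:Ham}

\subsection{Semisimple version}\label{ss:semi}
Let $B=\bigoplus_s\kk e_s$ be spanned by finitely many orthogonal idempotents. Fix a dimension vector $\un=(n_s)$, put $N=\sum_sn_s$ and $\Gl_{\un}=\prod_s\Gl_{n_s}$, and send $e_s$ to the block projector $P_s\in\Mat_N(\kk)$. Require associative algebras and their morphisms to be over $B$, and require their derivations and double brackets to vanish on $B$. Then $\Jinf\bA$ and $\bA_{\un}$ are defined by the same universal properties as before.

Facts (F1) and (F2) are proved in this generality in \cite{VdB,CB}. Fact (F3) persists, because $\bV_{\un}$ is the quotient of $\bV_N$ by the elements $(e_s)_{ij}-(P_s)_{ij}$, which are central and killed by $\del$. The proofs above are unchanged, so Theorem \ref{T:cube} holds over $B$ with $G=\Gl_{\un}$.

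\subsection{The commutative setting}
Let $G$ be an affine algebraic group with Lie algebra $\g$, and let $A\in\PA^G$. View $x\in\g$ as a derivation $\kk[G]\to\kk$ at the identity, with the sign chosen so that $x$ acts on $A$ as $(x\otimes\id)\rho$. A \emph{comoment map} is an equivariant Lie morphism $\tilde\mu\colon\g\to A$ with $\{\tilde\mu(x),-\}=(x\otimes\id)\rho$.

Fix a $G$-invariant $\xi\in\g^*$. The elements $\tilde\mu(x)-\xi(x)$ generate a $G$-stable ideal $I$. Classical Hamiltonian reduction makes $(A/I)^G$ a Poisson algebra, whose bracket is computed on lifts to $A$.

\begin{proposition}\label{P:Ham}
The algebra $(\Jinf(A/I))^{\Jinf G}$ is a Poisson vertex algebra whose bracket is computed on lifts to $\Jinf A$, and $j_{A/I}$ is a morphism of Poisson vertex algebras.
\end{proposition}

\begin{proof}
Put $V=\Jinf A$ and $O=\Jinf\kk[G]$. Let $K\subset V$ be the differential ideal generated by $I$, so that $V/K=\Jinf(A/I)$. The preimage of the invariants is the differential subalgebra
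\[
W=\{F\in V\mid\rho_\infty(F)\in1\otimes F+O\otimes K\},
\]
which contains $K$.

View $\kk[\lambda]$ as a differential $O$-module through the counit, with differential $\lambda$. By Lemma \ref{L:prolong}, each $x\in\g$ extends to a $\del$-derivation $x_\lambda\colon O\to\kk[\lambda]$. Then
\begin{equation}\label{E:moment}
\{\tilde\mu(x)_\lambda F\}=(x_\lambda\otimes\id)\rho_\infty(F)\qquad(F\in V),
\end{equation}
because both sides are $\del$-derivations $V\to V[\lambda]$ which agree on $A$. Since $x_\lambda(1)=0$, the right side lies in $K[\lambda]$ when $F\in W$. Sesquilinearity and the right Leibniz rule now give $\{K_\lambda W\}\subset K[\lambda]$, and skewsymmetry gives $\{W_\lambda K\}\subset K[\lambda]$.

The subalgebra $O$ is central for the $\lambda$-bracket of $\Jinf(\kk[G]\otimes A)=O\otimes V$. By the Leibniz rules, the brackets of $O\otimes K$ with $O\otimes W$ therefore have coefficients in $O\otimes K$. For $F,F'\in W$ it follows that
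\[
\rho_\infty\{F_\lambda F'\}=\{\rho_\infty(F)_\lambda\,\rho_\infty(F')\}\equiv1\otimes\{F_\lambda F'\}\pmod{(O\otimes K)[\lambda]}.
\]
Thus $W$ is a Poisson vertex subalgebra of $V$, and $K$ is a Poisson vertex ideal of $W$. This gives the bracket on $W/K$.

Lifts to $A$ of elements of $(A/I)^G$ lie in $W$, and their $\lambda$-bracket is their Poisson bracket. So $j_{A/I}$ preserves brackets on generators.
\end{proof}

Formula \eqref{E:moment} also shows that $\{\tilde\mu(x)_\lambda-\}$ kills the $\Jinf G$-invariants, and that it reduces at $\lambda=0$ to the action of $x$. Hence the jet of $\tilde\mu\colon\kk[\g^*]\to A$, which is an equivariant Poisson vertex morphism, is a comoment map in the sense of \cite[\S8.2]{BFM}.

\subsection{The Hamiltonian cube}
We work over $B$ as in \S\ref{ss:semi}. A \emph{moment map} for $\bA\in\DPA$ is an element $\bmu=\sum_s\bmu_s$, with $\bmu_s\in e_s\bA e_s$, such that
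\[
\dg{\bmu_s,a}=ae_s\otimes e_s-e_s\otimes e_sa\qquad(a\in\bA).
\]
Fix $\zeta\in B$, and let $\pi\colon\bA\to\bP=\bA/(\bmu-\zeta)$ be the projection. The $H_0$-Poisson structure of $\bA$ descends to $\bP$, and $x\mapsto\sum_{i,j}x_{ji}\bmu_{ij}$ is a comoment map for $\bA_{\un}$ \cite[Propositions 2.6.5 and 7.11.1]{VdB}. For the element $\xi$ defined by $\zeta$ through the trace pairing, $\bA_{\un}/I=\bP_{\un}$.

The Hamiltonian cube is obtained from Figure \ref{F:cube} as follows. The four top nodes carry their moment maps, which morphisms must preserve. In the other five nodes, $\bA$ is replaced by $\bP$. The four downward functors compute the brackets on lifts and then project.

\begin{theorem}[{\cite[Theorem 1.4]{BFM}}]
The Hamiltonian cube is commutative, in the sense of parts \textup{(1)} and \textup{(2)} of Theorem \ref{T:cube}.
\end{theorem}

\begin{proof}
Morphisms are handled as before. The top face is Proposition \ref{P:rep}, together with the observation after Proposition \ref{P:Ham}. On the front face, both brackets send $(\tr\pi(a),\tr\pi(b))$ to $\tr\pi(\mult\dg{a,b})$. Applying $\pi_\infty$ to \eqref{E:left} gives \eqref{E:cur} for $\bP$. So the bracket \eqref{E:sharpV} descends to $H_0(\Vect\bP)$, and the left face commutes. The bottom face is that of Theorem \ref{T:cube}, evaluated at $\bP\in\HoP$. The right face is Proposition \ref{P:Ham}. The back face follows from the other five, as in Theorem \ref{T:cube}.
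\end{proof}

\appendix

\section{The trace algebra can be a proper quotient}\label{App}

The map $j_A$ is known not to be injective in general \cite[Example 6.6]{LSS}. We show that this already happens for a representation algebra with $G=\Gl_2$.

Let $\bA=\kk\langle p,q,u\rangle/(xu+ux)$, where $x=pq-qp$, with the zero double bracket. Let $X,U\in\Mat_2(\bA_2)$ be the matrices of $x$ and $u$. Then $\tr X=0$ and $XU+UX=0$, so $\tr(XU)=0$. The polarised Cayley--Hamilton identity
\[
XU+UX=\tr(X)U+\tr(U)X-\big(\tr X\,\tr U-\tr(XU)\big)\mathrm{Id}
\]
gives $\tr(U)X=0$. Hence the element $F=\tr(u)\,\del\tr(x^2)$ of $\Jinf(\bA_2^G)$ satisfies
\[
j(F)=2\tr\big(\tr(U)X\,\del X\big)=0.
\]

To see that $F\neq0$, represent $\bA$ over $C=\kk[\alpha,\beta,f]/(\alpha f,\beta f)$ by
\[
p\mapsto\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
q\mapsto\begin{pmatrix}0&\alpha\\-\beta&0\end{pmatrix},\qquad
u\mapsto f\,\mathrm{Id},\qquad\text{so that}\quad
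x\mapsto\begin{pmatrix}0&\alpha\\\beta&0\end{pmatrix}.
\]
All traces lie in the subalgebra $C_0=\kk[t,f]/(tf)$, where $t=\alpha\beta$. By (F2) we obtain a morphism $\bA_2^G\to C_0$, and its jet sends $F$ to $4f\,\del t$. The relations of $\Jinf C_0$ are the quadratic elements $\del^k(tf)$, and $f\,\del t$ is not in their span. Thus $F\neq0$.

\end{document}
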